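\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\udim}{\operatorname{\underline{dim}}}

\title{Field independence of the Gabriel-Roiter measure: tame quivers and wild counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We prove that over an acyclic tame quiver the Gabriel-Roiter measures and the Gabriel-Roiter inclusions of all indecomposable modules are independent of the base field, with no restriction on the field. The same holds for the preprojective modules over any acyclic quiver. We also show, without computer calculations, that the Gabriel-Roiter submodules of a simple homogeneous module of any degree have defect $-1$. This extends theorems of Ringel, Bo Chen, and Sz\'ant\'o and Sz\"oll\H osi. Finally we show that field independence fails for exceptional modules over wild quivers: the measure can depend on the size of a finite field, and it can depend on the characteristic of an algebraically closed field.

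{\bf Key words.} Tame hereditary algebra, Gabriel-Roiter measure, Gabriel-Roiter inclusion, defect, exceptional module.

\medskip

{\bf 2020 Mathematics Subject Classification.} 16G20.

\section{\bf Introduction}

Let $k$ be a field and $Q$ a finite connected quiver without oriented cycles. By a module we mean a finite dimensional $k$-representation of $Q$. We write $|M|$ for the length of $M$ and $\udim M$ for its dimension vector. We put $[X,Y]=\dim_k\Hom(X,Y)$ and $[X,Y]^1=\dim_k\Ext^1(X,Y)$. The Euler form $\langle X,Y\rangle=[X,Y]-[X,Y]^1$ depends only on the dimension vectors, and we use modules and vectors interchangeably as its arguments. A module $M$ is {\it exceptional} if $[M,M]=1$ and $[M,M]^1=0$. Such a module is determined by its dimension vector.

Suppose that $Q$ is tame, that is, of type $\tilde A_n,\tilde D_n,\tilde E_6,\tilde E_7$ or $\tilde E_8$. Let $\delta$ be its minimal radical vector, $|\delta|$ the sum of the coordinates of $\delta$, and $\partial x=\langle\delta,x\rangle=-\langle x,\delta\rangle$ the defect. An indecomposable is preprojective, regular or preinjective according as its defect is negative, zero or positive. Every regular indecomposable has the form $X[j]$, where the simple regular module $X$ is its regular socle and $j$ is its regular length. It is {\it homogeneous} if its tube has rank one. In that case $\udim X=d\delta$, and $d$ is called the {\it degree}. All other indecomposables, regular or not, will be called {\it non-homogeneous}. To compare modules over different fields, we define the {\it type} of an indecomposable to be
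\begin{itemize}
\item its dimension vector, if it is preprojective or preinjective;
\item the pair $(\udim X,j)$, if it is the regular module $X[j]$.
\end{itemize}

We now recall the Gabriel-Roiter (GR) measure. For different finite sets $I,J$ of positive integers, $I<J$ means that the least element of their symmetric difference lies in $J$. The {\it GR measure} $\mu(M)$ is the largest of the sets $\{|M_1|,\dots,|M_t|\}$, taken over all chains $M_1\subset\dots\subset M_t$ of indecomposable submodules of $M$. A chain attaining the maximum is a {\it GR filtration}. A proper monomorphism $N\to M$ of indecomposables with $\mu(M)=\mu(N)\cup\{|M|\}$ is a {\it GR inclusion}, and its image is a {\it GR submodule}.

For Dynkin quivers, Ringel \cite{rin2} showed that GR measures and GR inclusions do not depend on $k$. For tame quivers, Sz\'ant\'o and Sz\"oll\H osi \cite{SS} proved this for two classes of modules: the preprojective indecomposables and the simple homogeneous modules of degree one. Our first two theorems cover all the remaining tame indecomposables, and the preprojectives of wild quivers.

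\begin{thmA} Let $Q$ be tame and let $k,k'$ be arbitrary fields. If indecomposables $M$ over $k$ and $M'$ over $k'$ have the same type, then $\mu(M)=\mu(M')$.

Let $N,N'$ be a second such pair, with $N$ and $M$ not both homogeneous. Then there is a GR inclusion $N\to M$ if and only if there is a GR inclusion $N'\to M'$. Between homogeneous modules, GR inclusions exist exactly for the pairs $R[j-1]\to R[j]$.
\end{thmA}

\begin{thmB} Let $Q$ be any acyclic quiver. The GR measure of a preprojective indecomposable, and the existence of a GR inclusion between two preprojective indecomposables, depend only on the dimension vectors and not on the field.
\end{thmB}

Theorem A includes the field $\mathbb F_2$, over which the quivers $\tilde D_n$ and $\tilde E_n$ have no homogeneous modules of degree one. This case needs a separate argument, since over other fields such modules are candidates for the GR submodules of preinjectives.

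Bo Chen \cite{chen1} proved that the GR submodules of a simple homogeneous module have defect $-1$, for $k$ algebraically closed and $Q$ not of type $\tilde E_8$. In \cite{SS} this was extended to $\tilde E_8$ and to modules of degree one over any field, using Ringel-Hall polynomials computed in GAP. We give a uniform proof by hand which works in every degree.

\begin{thmC} Let $Q$ be tame, $k$ any field, and $R$ a simple homogeneous module of any degree. Then every GR submodule of $R$ has defect $-1$.
\end{thmC}

Ringel's theorem and Theorems A and B suggest that the GR measure of every exceptional module over every acyclic quiver is field independent. This is false, in two different ways.

\begin{thmD} In each of the following cases there are a wild acyclic quiver and a vector $x$ such that an exceptional module $M(x,k)$ of dimension $x$ exists over every field $k$, and the stated property holds.

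{\rm a)} Given a prime power $q$: $\mu(M(x,\mathbb F_q))\ne\mu(M(x,k))$ whenever $|k|>q$.

{\rm b)} Given $m\ge2$: $\mu(M(x,k))\neq\mu(M(x,k'))$ whenever $\chr k$ divides $m$ and $\chr k'$ does not.
\end{thmD}

Theorem D concerns specially constructed quivers. We do not decide whether every wild quiver carries such an example.

The proofs of Theorems A and B use neither Ringel-Hall polynomials nor algebraic geometry. The GR measure can be computed from the relation ``$N$ is cogenerated by $M$'', and this relation can be read off from dimensions of Hom spaces. The passage from cogeneration to embeddings already occurs in \cite[Section 5]{SS}, for simple homogeneous modules. For Theorem D we construct modules whose GR measure records the rank of a family of linear forms.

\section{\bf Facts on hereditary algebras}

For the following standard facts see \cite{aus}, \cite{dlabrin} and \cite{rin1}. We denote by $P(i)$, $I(i)$, $S_i$ the indecomposable projective, indecomposable injective and simple modules at a vertex $i$.

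\begin{lemma}\label{prep} Let $Q$ be acyclic. The preprojective indecomposables are exceptional, and the set of their dimension vectors is independent of $k$. An indecomposable with a nonzero map to a preprojective module is preprojective. For preprojective indecomposables $P,P'$ we have $[P,P']=\max(0,\langle P,P'\rangle)$. The dual statements hold for preinjectives.
\end{lemma}

\begin{lemma}\label{tame} Let $Q$ be tame.

{\rm a)} If $P$ is preprojective, $R$ regular and $I$ preinjective, then
$$[R,P]=[I,P]=[I,R]=0=[P,R]^1=[P,I]^1=[R,I]^1.$$
In particular, a submodule of a regular module has defect at most $0$, with equality only if it is regular.

{\rm b)} The regular modules form an abelian category whose indecomposables are uniserial. There are no nonzero maps or extensions between different tubes.

{\rm c)} There are three non-homogeneous tubes for $\tilde D_n$ and $\tilde E_n$, and at most two for $\tilde A_n$. The simple regular modules in such a tube are exceptional, and their dimension vectors are independent of $k$ and add up to $\delta$. For $\tilde A_n$, homogeneous modules of degree one exist over every field. Over an algebraically closed field there are infinitely many homogeneous tubes, all of degree one.

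{\rm d)} Every real root is positive or negative. The positive real roots of nonzero defect are the dimension vectors of the preprojective and preinjective indecomposables.
\end{lemma}

Thus the types of non-homogeneous indecomposables are the same for all fields. They are preserved by field extension, which takes homogeneous modules to sums of homogeneous modules. The two lemmas also show that, for indecomposables $X$ and $Y$, the number $[X,Y]$ is determined by their types and, if both are homogeneous, by whether they lie in the same tube.

A module $N$ is {\it cogenerated} by $M$ if it embeds in some $M^h$. The {\it reject} of $M$ in $N$ is the intersection $K$ of the kernels of all maps $N\to M$. The module $N/K$ is cogenerated by $M$, the map $\Hom(N/K,M)\to\Hom(N,M)$ is bijective, and $N$ is cogenerated by $M$ exactly when $K=0$. Since $K$ is the kernel of $N\to M\otimes_k\Hom(N,M)^*$, cogeneration is unaffected by field extension.

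\section{\bf Facts on GR measures and GR inclusions}

We often use that $I\le J$ implies $I\cap[1,n)\le J\cap[1,n)$. We say that $J$ {\it starts with} $I$ if $I=J\cap[1,n)$ for some $n$. If $U$ is a term of a GR filtration of $M$, then $\mu(M)$ starts with $\mu(U)$.

\begin{theorem}[Main Property; Gabriel, Ringel \cite{rin4}]\label{main} Let $f:X\to Y_1\oplus\dots\oplus Y_t$ be a monomorphism, with $X$ and all $Y_i$ indecomposable.

{\rm a)} We have $\mu(X)\le\max\mu(Y_i)$, and in the case of equality $f$ splits.

{\rm b)} If $\max\mu(Y_i)$ starts with $\mu(X)$, then some component of $f$ is injective.
\end{theorem}

Call an indecomposable $N$ a {\it candidate} for $M$ if $|N|<|M|$ and $N$ is cogenerated by $M$.

\begin{lemma}\label{rec} Let $M$ be indecomposable and not simple. Then $\mu(M)\setminus\{|M|\}$ is the maximal measure of a candidate for $M$. There is a GR inclusion $N\to M$ if and only if $N$ is a candidate of maximal measure.
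\end{lemma}
\begin{proof} GR submodules are candidates. For any candidate $N$, Theorem \ref{main} a) gives $\mu(N)\le\mu(M)$, hence $\mu(N)\le\mu(M)\setminus\{|M|\}$. If equality holds, then $N$ embeds in $M$ by Theorem \ref{main} b).
\end{proof}

\begin{lemma}\label{greedy} Let $U\subset U'$ be consecutive terms of a GR filtration of $M$. If $U_0\subset U_1\subseteq M$, where $U_0\cong U$ is not a direct summand of $U_1$, then $|U'|\le|U_1|$.
\end{lemma}
\begin{proof} Otherwise every indecomposable summand of $U_1$ has measure at most $\mu(M)\cap[1,|U'|)=\mu(U_0)$. Then $U_0\subset U_1$ splits by Theorem \ref{main} a).
\end{proof}

\section{\bf Cogeneration and the GR measure of preprojectives}

\begin{lemma}\label{crit1} Suppose $[M,M]^1=0$. Then $N$ is cogenerated by $M$ if and only if every indecomposable $U$ with $[U,N]\ne0$ satisfies $[U,M]\ne0$.
\end{lemma}
\begin{proof} Necessity is clear. Let $K$ be the reject of $M$ in $N$. As $N/K$ embeds in some $M^h$ and $kQ$ is hereditary, $[N/K,M]^1=0$. Applying $\Hom(-,M)$ to $0\to K\to N\to N/K\to0$ gives $[K,M]=0$. An indecomposable summand of $K$ would violate the condition, so $K=0$.
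\end{proof}

\begin{proof}[Proof of Theorem B] All candidates $N$ for a preprojective indecomposable $M$ are preprojective. By Lemmas \ref{prep} and \ref{crit1}, $N$ is cogenerated by $M$ if and only if $\langle u,N\rangle>0$ implies $\langle u,M\rangle>0$ for all dimension vectors $u$ of preprojective indecomposables. This condition does not involve $k$. The theorem follows from Lemma \ref{rec} by induction on $|M|$.
\end{proof}

The next criterion applies when $M$ has self-extensions. It is in the spirit of Bongartz \cite[Theorem 2.4]{bon}; see \cite{KR} for related criteria.

\begin{lemma}\label{crit2} Suppose $[N,N]^1=0$. Then $N$ is cogenerated by $M$ if and only if there are $h\geq 1$ and a module $C$ such that $[U,M^h]\le[U,N\oplus C]$ for all modules $U$, with equality for $U=N$.
\end{lemma}
\begin{proof} For necessity, apply $\Hom(U,-)$ to an exact sequence $0\to N\to M^h\to C\to0$. For sufficiency, let $K$ be the reject of $M$ in $N$. Then
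$$[N,N\oplus C]=[N,M^h]=[N/K,M^h]\le[N/K,N\oplus C]\le[N,N\oplus C].$$
So every map $N\to N\oplus C$ vanishes on $K$, and hence $K=0$.
\end{proof}

\begin{proposition}\label{cog} Let $Q$ be tame and $N,M$ non-homogeneous indecomposables. Whether $N$ is cogenerated by $M$ depends only on their types.
\end{proposition}
\begin{proof} Let $N',M'$ have the same types over $k'$. We may assume that $k$ and $k'$ are algebraically closed.

Suppose that $N$ is exceptional and cogenerated by $M$, and take $h,C$ as in Lemma \ref{crit2}. Choose $C'$ over $k'$ with summands of the same types as those of $C$, matching the homogeneous tubes that occur bijectively. For every indecomposable $U'$ over $k'$ there is an indecomposable $U$ of the same type over $k$ with $[U,C]=[U',C']$: if $U'$ is homogeneous, take $U$ in the matching tube, or in a tube not meeting $C$ when there is no matching one. So the condition of Lemma \ref{crit2} holds for $N',M',C'$.

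If $N$ is not exceptional, then it is regular, say $N=X[i]$. It is not cogenerated by a preprojective. A map from $N$ to a regular module is injective as soon as it is nonzero on $X$. Hence $N$ is cogenerated by a regular $M$ exactly when $M=X[j]$ with $j\ge i$. For preinjective $M$ use Lemma \ref{crit1}, in which only non-homogeneous modules $U$ have $[U,N]\ne0$.
\end{proof}

\section{\bf GR measure of regular and preinjective modules}

In this section and the next, $Q$ is tame. Put
$$\nu_d=\max\{\mu(P)\mid P\text{ preprojective indecomposable},\ |P|<d|\delta|\},$$
$$\eta_j=\nu_1\cup\{|\delta|,2|\delta|,\dots,j|\delta|\}.$$
By Theorem B these sets do not depend on $k$.

In degree one, the argument for parts a) and b) of the next lemma is due to Chen \cite{chen2} (see also \cite[Lemma 5.1]{SS}). Part c) is a case of a theorem of Ringel \cite{rin5}.

\begin{lemma}\label{hom} Let $R$ be simple homogeneous of degree $d$.

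{\rm a)} We have $\mu(R)=\nu_d\cup\{d|\delta|\}$. Up to isomorphism, the GR submodules of $R$ are the preprojective indecomposables of measure $\nu_d$.

{\rm b)} We have $\mu(P)<\mu(R)$ for every preprojective indecomposable $P$.

{\rm c)} For $j>1$, the only GR submodule of $R[j]$ is $R[j-1]$.

{\rm d)} If $d=1$ then $\mu(R[j])=\eta_j$. If $d>1$ then $\mu(R[j])<\eta_1$.
\end{lemma}
\begin{proof} Let $P$ be preprojective indecomposable with $|P|\le|R|$, and let $K$ be the reject of $R$ in $P$. A regular indecomposable summand of $P/K$ would be isomorphic to $R$, which the lengths forbid. So $P/K$ is preprojective and $[P/K,R]^1=0$. This gives $0=[K,R]=-d\,\partial K$, so $K=0$ and $P$ is cogenerated by $R$.

All candidates for $R$ are preprojective, so a) follows from Lemma \ref{rec}. By Theorem \ref{main} a), part b) holds when $|P|\le|R|$. For general $P$, apply this to the last term of length at most $|R|$ in a GR filtration of $P$.

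The proper indecomposable submodules of $R[j]$ are preprojective or equal to some $R[i]$ with $i<j$. So b) implies c), and with it the first part of d). Finally, b) over $\bar k$ and Theorem B give $\nu_d<\eta_1$. For $d>1$ the sets $\mu(R[j])$ and $\nu_d$ agree on $[1,|\delta|]$, so $\mu(R[j])<\eta_1$.
\end{proof}

The following proposition allows us to do without homogeneous modules of degree one.

\begin{proposition}\label{three} Let $Q$ be of type $\tilde D_n$ or $\tilde E_n$. Choose one simple regular module $X_i$ from each of the three non-homogeneous tubes. Let $r_i$ be the rank of its tube and put $T_i=X_i[r_i]$. Then $T_1\oplus T_2\oplus T_3$ cogenerates every preprojective indecomposable $P$ with $|P|<|\delta|$. Consequently $\mu(T_i)\ge\eta_1$ for some $i$.
\end{proposition}
\begin{proof} Let $K$ be the reject of $T_1\oplus T_2\oplus T_3$ in $P$, and put $e=-\partial K\ge0$. The map $\Hom(K,T_i)\to\Ext^1(P/K,T_i)$ is injective, and $[K,T_i]=\langle K,\delta\rangle=e$.

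Each indecomposable summand of $P/K$ is preprojective or of the form $X_i[a]$ with $a\le r_i$. Since $\langle X_i[a],\delta\rangle=0$, we have $[X_i[a],T_i]^1=[X_i[a],T_i]=1$. Hence $P/K$ has at least $e$ summands in each of the three tubes, and $[P,P/K]\ge3e$.

On the other hand, the root $\delta-\udim P$ is positive, so it is the dimension vector of a preinjective module $I$. As $[P,P/K]^1=0$ and $[I,K]=0$, we get
$$[P,P/K]=1-\langle P,K\rangle=1-\langle\delta,K\rangle+\langle I,K\rangle\le1+e.$$
Thus $e=0$, and so $K=0$.

Now take $P$ with $\mu(P)=\nu_1$. Theorem \ref{main} a) gives $\mu(T_i)\ge\nu_1$ for some $i$. Since $|T_i|=|\delta|$, this implies $\mu(T_i)\ge\eta_1$.
\end{proof}

\begin{proof}[Proof of Theorem A] For homogeneous $M$, everything follows from Lemma \ref{hom} and Theorem B. For non-homogeneous $M$ we use induction on $|M|$, the case of simple $M$ being trivial. By Proposition \ref{cog} and induction, the maximal measure $\lambda$ of a non-homogeneous candidate for $M$ depends only on the type of $M$.

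A homogeneous module can be cogenerated by $M$ only if $M$ is preinjective. In that case every homogeneous indecomposable has a nonzero map to $M$, and every preprojective indecomposable has a nonzero map to every homogeneous one. So, by Lemma \ref{crit1}, a homogeneous indecomposable is cogenerated by $M$ if and only if
\begin{equation}\tag{$*$}
M\text{ is preinjective and }[P,M]\ne0\text{ for all preprojective indecomposables }P.
\end{equation}
This condition depends only on the type of $M$. If it fails, or if $|M|\le|\delta|$, then $\mu(M)=\lambda\cup\{|M|\}$.

Otherwise let $j$ be maximal with $j|\delta|<|M|$. We claim that
$$\mu(M)=\max(\lambda,\eta_j)\cup\{|M|\}.$$
By Lemma \ref{hom} d), every homogeneous candidate has measure at most $\eta_j$. It therefore suffices to find a candidate of measure at least $\eta_j$. In type $\tilde A_n$ take $R[j]$ with $R$ of degree one.

In the other types, the numbers $[X,M]$, for $X$ running over the simple regular modules of a non-homogeneous tube, add up to $\partial M>0$. Choose $X_i$ in the $i$-th tube with $[X_i,M]\neq0$, and let $i$ be the index given by Proposition \ref{three}. The chain $X_i[r_i]\subset X_i[2r_i]\subset\cdots$ shows that $\mu(X_i[jr_i])\ge\eta_j$. An indecomposable $U$ with a nonzero map to $X_i[jr_i]$ is either preprojective, or regular with $X_i$ as a regular composition factor. In both cases $[U,M]\ne0$, by $(*)$ and because $\Hom(-,M)$ is exact on regular modules. By Lemma \ref{crit1}, $X_i[jr_i]$ is a candidate. This proves the claim.

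So $\mu(M)$ depends only on the type of $M$. We have also seen that the types of $N$ and $M$ decide whether $N$ is a candidate for $M$. The statement on GR inclusions now follows from Lemma \ref{rec}.
\end{proof}

\section{\bf The defect of GR submodules in a simple homogeneous module}

Note that a preprojective module of defect $-1$ is indecomposable.

\begin{lemma}\label{span} Let $P$ be preprojective indecomposable of defect $-e\le-2$, and let $R$ be simple homogeneous. Then $\Hom(P,R)$ is spanned by maps which factor through preprojective modules $L'$ with $\partial L'=-1$ and $\langle P,L'\rangle<e$.
\end{lemma}
\begin{proof} The claim is that $\bigoplus_{L'}\Hom(P,L')\otimes_k\Hom(L',R)\to\Hom(P,R)$ is onto. Both sides commute with field extension and are exact functors of the regular module $R$. So we may assume that $k$ is algebraically closed and $\udim R=\delta$.

{\it Step 1: there is a preprojective $L$ with $\partial L=-1$ and $\langle P,L\rangle=e$.} Write $P=\tau^{-s}P(i)$, so that $\delta_i=e$, and let $\Phi$ be the Coxeter transformation. Choose a vertex $l$ with $\delta_l=1$. Then $l\ne i$. As $Q$ is acyclic, one of the roots $z=\udim P(l)$ and $z=-\udim I(l)$ has $z_i=0$. The root $y=\Phi^{-s}z+\delta$ has defect $-1$, and $\langle P,y\rangle=z_i+e=e$. If $y$ were negative, then $-y$ would be the dimension vector of a preinjective and $\langle P,y\rangle\le0$. So $y$ is positive, and $L$ exists.

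Choose such an $L$ of minimal length, and put $F=\Hom(P,L)$, a space of dimension $e$. A proper submodule $L'\subset L$ of defect $-1$ satisfies $\langle P,L'\rangle\le[P,L']\le e$, and so $\langle P,L'\rangle<e$ by minimality.

{\it Step 2: if $g:L\to R$ is nonzero, then $f\mapsto gf$ is a bijection $F\to\Hom(P,R)$.} The dimensions agree, so we only need $[P,\Ker g]=0$. If $\Ker g\ne0$, then $\partial\Ima g\ge0$ and $g$ is onto. In that case $\Ker g$ has defect $-1$ and $\langle P,\Ker g\rangle=e-e=0$. Lemma \ref{prep} gives the claim.

{\it Step 3.} Let $u:P\to L\otimes F^*$ be the canonical map and $T$ its cokernel. By Step 2, $\Hom(u,R)$ is injective. So $[T,R]=0$ and $T$ has no preprojective summand. Then $\partial\Ker u=\partial T\ge0$, which forces $u$ to be injective and $T$ to be regular.

We have $\langle T,L\rangle=e-e=0$, so $[T,L]^1=0$. A regular module $Z'$ of dimension $\delta$ has $[Z',L]^1=1$, and therefore cannot embed in $T$. Hence each indecomposable summand $Z$ of $T$ embeds in a regular module of dimension $\delta$, and $[L,Z]\le1$.

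{\it Step 4.} Let $F_0\subseteq F$ be spanned by the maps with image in a proper submodule of $L$ of defect $-1$. By Steps 1 and 2 it suffices to prove $F_0=F$. Suppose that some nonzero $v\in F^*$ vanishes on $F_0$.

Decompose $T$ into indecomposables. By Step 3, each component $L\otimes F^*\to Z$ of the projection has the form $g_Z\otimes f$, with $g_Z:L\to Z$ and $f\in F$ both nonzero, and $g_Zf=0$. The kernel of $g_Z$ is a nonzero proper submodule of $L$. Its defect is $-1$, because $\partial\Ima g_Z\le0$. So $f\in F_0$ and $v(f)=0$.

It follows that the direct summand $L\otimes v$ of $L\otimes F^*$ lies in $u(P)$. Then $L$ is a direct summand of $P$, which is impossible since $e\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem C] Let $R$ have degree $d$, and let $P\subset R$ be a GR submodule of defect $-e\le-2$. By Lemma \ref{span}, the inclusion is a sum of maps $f_l$, each factoring through a preprojective $L$ with $\partial L=-1$ and $\langle P,L\rangle<e$.

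The module $P$ embeds in $\bigoplus_l\Ima f_l$. If no $f_l$ were injective, all indecomposable summands of this module would be submodules of $R$ shorter than $P$. Their measures would be smaller than $\mu(P)$, contrary to Theorem \ref{main} a). So some $f=f_l$ is injective. Write $f=gh$ with $h:P\to L$ and $g:L\to R$.

The map $g$ is not injective, since otherwise $L$ would be a proper submodule of $R$ with $\mu(L)>\mu(P)$. Hence $\partial\Ima g\ge0$, and we obtain a non-split exact sequence
$$0\to L_0\to L\to R\to0,\qquad\partial L_0=-1.$$
Its pullback along $f$ splits, so its class comes from $\Ext^1(I,L_0)$, where $I=R/f(P)$. The module $I$ is preinjective, so $\langle I,L_0\rangle=-[I,L_0]^1\le-1$. Therefore
$$\langle P,L\rangle=\langle P,d\delta\rangle+\langle d\delta,L_0\rangle-\langle I,L_0\rangle\ge de-d+1\ge e,$$
a contradiction.
\end{proof}

\begin{corollary} Let $P\subset R$ be a GR submodule of a simple homogeneous module of degree $d$. Then $I=R/P$ is preinjective indecomposable of defect $1$, and
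$$[I,P]=[P,I]^1=0,\qquad[P,I]=d-1,\qquad[I,P]^1=d+1.$$
\end{corollary}
\begin{proof} The module $I$ is preinjective of defect $1$, hence indecomposable. Now compute $\langle P,I\rangle$ and $\langle I,P\rangle$ from $\udim I=d\delta-\udim P$.
\end{proof}

For $d=1$ these are the Kronecker pairs of \cite{chen1} and \cite{SS}.

\section{\bf GR measure of exceptional modules over wild quivers}

It is convenient to use other length functions, as in \cite{krause}. Give each vertex $v$ a positive integer weight $w_v$ and put $w(X)=\sum_vw_v\dim X_v$. Define $\mu_w$ and GR filtrations using $w$ in place of the length. The {\it steps} of a chain are the weights of its successive factors.

\begin{lemma}\label{weights} There are an acyclic quiver $\tilde Q$ and an exact fully faithful functor $X\mapsto\tilde X$, preserving exceptional modules, such that $\mu(\tilde X)=\{1\}\cup2\mu_w(X)$ for $X\ne0$. Neither $\tilde Q$ nor the map $\udim X\mapsto\udim\tilde X$ depends on $k$.
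\end{lemma}
\begin{proof} Attach $2w_v-1$ new sinks to each vertex $v$, each by a single arrow. Let $\tilde X$ carry $X_v$ at these sinks, with identity maps. This functor is exact and fully faithful, it preserves the Euler form, and $|\tilde X|=2w(X)$. The indecomposable submodules of $\tilde X$ are the modules $\tilde U$ with $U\subseteq X$ indecomposable, and simple modules at the new sinks. Each $\tilde U$ properly contains such a simple module. The formula follows.
\end{proof}

Hence Theorem \ref{main} and Lemma \ref{greedy} hold for $\mu_w$, and it suffices to prove Theorem D for $\mu_w$. The resulting quivers are wild by Theorems A and B.

Both examples arise in the following way. Let $N$ and $B$ be exceptional modules with $[N,B]=[B,N]=[N,B]^1=0$. Put $V=\Ext^1(B,N)$ and $t=\dim V$, and form the universal extension
$$0\to N\to M\to B\otimes V\to0.$$
For a subspace $W\subseteq V$, let $M_W$ be the preimage of $B\otimes W$. For $\xi\in V\setminus W$ and $D\subseteq B$, let $D(W,\xi)$ be the preimage of $B\otimes W+D\otimes\xi$. It is an extension of $D$ by $M_W$.

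A {\it test} is a proper submodule $C\subset B$ with $[C,B]=[C,N]^1=1$. Restriction $V\to\Ext^1(C,N)$ then gives a linear form $\varphi_C$ on $V$, defined up to a scalar.

\begin{lemma}\label{univ} {\rm a)} Each $M_W$ is indecomposable, and $M$ is exceptional.

{\rm b)} If $D$ is cogenerated by $B$ and $[D,N]^1=0$, then $[D,M_W]^1=0$.

{\rm c)} For a test $C$, the extension $C(W,\xi)$ is non-split if and only if $\varphi_C(W)=0$ and $\varphi_C(\xi)\ne0$. In that case $D(W,\xi)$ is indecomposable for each indecomposable $D$ with $C\subseteq D\subseteq B$.
\end{lemma}
\begin{proof} a) An endomorphism of $M_W$ preserves $N$ and acts on it by a scalar. Compatibility with the extension class forces it to act on $B\otimes W$ by the same scalar. As $[B,N]=0$, it is scalar. Moreover $\langle M,M\rangle=1+t^2-t^2=1$.

b) This follows from $[D,B]^1=0$.

c) Consider the exact sequence $\Hom(C,B)\otimes W\to\Ext^1(C,N)\to\Ext^1(C,M_W)$. The first map has image $\varphi_C(W)$, and the class of $C(W,\xi)$ is the image of $\varphi_C(\xi)$. This gives the first statement.

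The case $D=B$ of the second statement is a). If $D\ne B$, then $[N,D]=[B,D]=0$, so $M_W$ is invariant under all endomorphisms of $D(W,\xi)$. Since $M_W$ and $D$ are indecomposable, a nontrivial decomposition of $D(W,\xi)$ would split the extension, and hence also $C(W,\xi)$.
\end{proof}

We use part c) in two directions. For $\xi_1,\xi_2,\ldots\in V$ write $W_l=\operatorname{span}(\xi_1,\dots,\xi_l)$, with $W_0=0$.
\begin{itemize}
\item[(I)] If $C_1,\dots,C_j$ are tests and all $C_l(W_{l-1},\xi_l)$ are indecomposable, then $\varphi_{C_1},\dots,\varphi_{C_j}$ are linearly independent.
\item[(II)] If $\varphi_{C_1},\dots,\varphi_{C_j}$ are linearly independent, choose $\xi_1,\dots,\xi_j$ dual to them. Then any chains of indecomposables from $C_l$ to $B$, for $l=1,\dots,j$, lift to a single chain of indecomposables from $N$ to $M_{W_j}$.
\end{itemize}

\begin{proof}[Proof of Theorem D {\rm a)}] Let $Q$ be the quiver $v\rightrightarrows c\to z$, with weights $w_v=w_c=1$ and $w_z=2q+2$. Let $B=I(z)$, which has dimension $(2,1,1)$. Let $N_v$ and $N_c$ be the spaces of binary forms in $X,Y$ of degrees $q-2$ and $q-1$, the two arrows being multiplication by $X$ and by $Y$, and let $N_z=0$. Then $N$ is exceptional. Also $[N,B]=[N,B]^1=0$, and $[B,N]=0$ because quotients of $B$ are injective. The Euler form gives $t=q+2$.

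The non-projective proper submodules of $B$ are the modules $C_\lambda$ of dimension $(1,1,1)$, indexed by the lines $\lambda$ in $B_v=k^2$. They are tests. An element of $V$ is represented by a pair of linear maps $g_1,g_2:k^2\to N_c$. Sending it to
$$Y\bigl(Xg_1(e_1)+Yg_1(e_2)\bigr)-X\bigl(Xg_2(e_1)+Yg_2(e_2)\bigr)$$
identifies $V$ with the forms of degree $q+1$, and $\varphi_{C_\lambda}$ becomes evaluation at $\lambda$. So the linear forms attached to any $q+2$ distinct lines are independent.

Consider a GR filtration of $M$. Submodules vanishing at $z$ lie in $N$, and all others have weight greater than $w(N)=2q-1$. Hence $N$ is a term.

Suppose $M_W\ne M$ is a term. The next step is at most $w(B)<2w_z$, so the next term is one-dimensional at $z$ modulo $M_W$. It is thus of the form $D(W,\xi)$, and by Lemma \ref{univ} b), $D$ is $B$ or some $C_\lambda$. In the latter case the following step is $1$, and it leads to $M_{W+k\xi}$.

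So, beyond $w(N)$, the set $\mu_w(M)$ consists of the numbers $l_j=w(N)+jw(B)$ for $1\le j\le t$, together with some of the numbers $l_j-1$. If $|k|>q$, then all $t$ numbers $l_j-1$ occur, by (II). If $k=\mathbb F_q$, there are only $q+1<t$ tests $C_\lambda$, so by (I) they do not all occur.
\end{proof}

For part b), fix $m\geq 2$ and put $\Omega=\{(i_0,i_1,i_2)\in(\mathbb Z/m)^3\mid i_0+i_1+i_2=0\}$. The {\it core} of our quiver has the {\it leaves} $i\in\Omega$, two vertices $b,a$, three sinks $s_0,s_1,s_2$, and the arrows
$$i\to b\to a\to s_\alpha\qquad(i\in\Omega,\ \alpha=0,1,2).$$
Consider the pairs $\theta=(\alpha,\{i,j\})$ with $\alpha\in\{0,1,2\}$ and $i\ne j$ in $\Omega$, and put
$$Y_\theta=\{i,j\}\cup\{s_\beta\mid\beta\ne\alpha\}.$$
Call $\theta$ {\it marked} if $i_\alpha=j_\alpha$. For each marked $\theta$ add a vertex $y_\theta$, four {\it relay} vertices $y_{\theta,v}$ with $v\in Y_\theta$, and arrows $y_\theta\to y_{\theta,v}\to v$. The weights are as follows.
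\begin{center}
\begin{tabular}{c|cccc}
vertex&$a,\ b,\ y_\theta$&relay&leaf&$s_\alpha$\\\hline
weight&$1$&$2$&$3$&$8$
\end{tabular}
\end{center}

Let $N=S_b$. To define $B$, let $E=k^2$, with $u_0=(1,0)$, $u_1=(0,1)$ and $u_2=(-1,-1)$. Put $E$ at the leaves, at $b$ and at $a$, with identity maps. Put $E/ku_\alpha$ at $s_\alpha$, with the projection. Put $\bigoplus_{v\in Y_\theta}B_v$ at $y_\theta$ and at its four relays, with identity maps $y_\theta\to y_{\theta,v}$ and projections $y_{\theta,v}\to v$.

An endomorphism of $B$ is determined by its component at $a$. This component preserves three distinct lines, so it is a scalar. Direct computation gives $\langle B,B\rangle=1$, so $B$ is exceptional. The conditions $[N,B]=[N,B]^1=[B,N]=0$ hold because the maps $i\to b$ and $b\to a$ of $B$ are bijective.

For any module $D$ there is a natural identification
$$\Ext^1(D,N)^*=\Ker\Bigl(\bigoplus_{i\in\Omega}D_i\to D_b\Bigr).$$
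So $V$ is the space of functions $\xi:\Omega\to E^*$ modulo constants, and $t=2(m^2-1)$. In particular $\udim M$ does not depend on $k$.

For any $\theta=(\alpha,\{i,j\})$, let $C_\theta\subset B$ be generated by $u_\alpha$ at the leaves $i$ and $j$. It is one-dimensional on $Y_\theta\cup\{a,b\}$ and zero elsewhere, so it has weight $24$. It is a test, with linear form $\varphi_\theta(\xi)=(\xi(i)-\xi(j))(u_\alpha)$.

A nonzero vector of $B\otimes(V/W)$ at $a$ has nonzero image at two or more of the sinks $s_\alpha$. Together with the formula for $\Ext^1$, this shows:
\begin{itemize}
\item[(III)] If $D\subseteq B\otimes(V/W)$ and $[D,N]^1\neq0$, then $D$ is nonzero at two leaves, at $b$, at $a$ and at two sinks. Thus $w(D)\ge24$, with equality only if $D=C_\theta\otimes\xi$ for some $\theta$ and $\xi$.
\end{itemize}

The next lemma is the only place where the field matters. It is the classical encoding of a group by a Latin square; for $m=2$ it amounts to the Fano configuration.

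\begin{lemma}\label{rank} The forms $\varphi_\theta$ with $\theta$ marked span $V^*$ if and only if $\chr k$ does not divide $m$.
\end{lemma}
\begin{proof} Normalize $\xi\in V$ by $\xi(0,0,0)=0$. To give $\xi$ is to give the three functions $f_\alpha(i)=\xi(i)(u_\alpha)$, subject to $f_0+f_1+f_2=0$. All marked forms vanish on $\xi$ exactly when $f_\alpha(i)=h_\alpha(i_\alpha)$ for functions $h_\alpha:\mathbb Z/m\to k$ with $h_\alpha(0)=0$. The relation then reads $h_0(g)+h_1(g')+h_2(-g-g')=0$. It holds if and only if $h_0=h_1=h_2$ is additive. So the common kernel of the marked forms is $\Hom(\mathbb Z/m,k)$.
\end{proof}

Fix a GR filtration of $M$. Its first term is $N$, the only submodule of weight $1$.

\begin{lemma}\label{block} Suppose that $M_W\subset C_\theta(W,\xi)$ are consecutive terms, and put $W'=W+k\xi$. Then $M_{W'}$ is a term, and the terms in between have the form $D(W,\xi)$ with $D$ indecomposable.
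\end{lemma}
\begin{proof} Let $U$ be the last term whose restriction to the core lies in $M_{W'}$. A vector at $y_\theta$ is determined by its images in the core, so $U$ can leave $M_{W'}$ only at the relays.

Choose a projection $p:V\to W'$. Define $\rho:U\to M_{W'}$ to be $1\otimes p$ at the relays and the inclusion elsewhere. This is a homomorphism. Its kernel is concentrated at the relays, and meets the images of the arrows ending there trivially. The kernel is therefore a direct summand of $U$, and so it is zero. Thus $U\cong\rho(U)=D(W,\xi)$ with $C_\theta\subseteq D\subseteq B$.

Suppose $D\ne B$. We first find $D\subset D'\subseteq B$ non-split, with $w(D'/D)\le9$.
\begin{itemize}
\item If $D_a\ne E$, add the submodule generated by $B_a$. This adds one dimension at $a$ and at most one at the sinks. The inclusion is non-split because $D'$ is indecomposable on $\{a,s_0,s_1,s_2\}$.
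\item If $D_a=E$, add the submodule generated by one missing vector: at $b$ if possible, otherwise at a leaf, otherwise at some $y_{\theta'}$. This adds weight at most $9$. A retraction $D'\to D$ would be the identity at $a$ and the sinks. It would then be the identity at $b$, at the leaves and at all $y_{\theta'}$, which is impossible.
\end{itemize}
The inclusion $D(W,\xi)\subset D'(W,\xi)$ is then non-split as well. By Lemma \ref{greedy}, the term $U'$ following $U$ satisfies $w(U'/U)\le9$.

By the choice of $U$, the image of $U'$ in $B\otimes(V/W')$ is nonzero on the core. On the core this image is a quotient of $U'/U$, so it is nonzero at no more than one sink. It therefore vanishes at $a$, at $b$ and at the leaves, and it is nonzero at some sink $s$. As $w_s=8$, the factor $U'/U$ vanishes at all relays. So every arrow ending at $s$ maps $U'$ into $(M_{W'})_s$, while $U'_s\not\subseteq(M_{W'})_s$. Hence $S_s$ is a direct summand of $U'$, a contradiction.

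Thus $D=B$. Then $U$ agrees with $M_{W'}$ on the core and at all $y_{\theta'}$, and these vertices generate $M_{W'}$. Comparing lengths gives $U=M_{W'}$.

Finally, let $D(W,\xi)$ be an intermediate term. By Lemma \ref{univ} b), every nonzero direct summand $D''$ of $D$ has $[D'',N]^1\ne0$. By (III), it has total dimension at least $2$ at the sinks. Since $B$ has total dimension $3$ at the sinks, $D$ is indecomposable.
\end{proof}

Put $\pi=(24,2,2,2,2,1)$. If $\theta$ is marked, there is a chain of indecomposable submodules of $B$ whose steps, counted from $0$, begin with $\pi$. To obtain it, choose a vector in $\bigoplus_{v\in Y_\theta}(C_\theta)_v$ with all four components nonzero. Adjoin it to $C_\theta$ at the four relays, one at a time, and then at $y_\theta$.

\begin{lemma}\label{marked} Suppose that $M_W\neq M$ is a term, and that the steps following it, read up to the sixth place, are lexicographically at most $\pi$. Then these steps begin with $\pi$, and the next term is $C_\theta(W,\xi)$ with $\theta$ marked.
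\end{lemma}
\begin{proof} By Lemma \ref{univ} b) and (III), the first step is $24$ and the next term is some $C_\theta(W,\xi)$. By Lemma \ref{block}, the subsequent terms up to $M_{W+k\xi}$ correspond to a chain of indecomposables from $C_\theta$ to $B$. By hypothesis, the steps of this chain begin with at most four $2$'s, followed by a $1$.

A submodule of $B$ containing $C_\theta$ and larger than it on the core has an additional dimension at a leaf or a sink. So these steps do not change the core, and the step of weight $1$ adds a vector at some $y_{\theta'}$.

Consider the first step that adds a vector at some $y_{\theta'}$, and let $D$ be the module preceding it. This step has weight at most $2$, so it adds nothing at the relays. Hence $D$ is nonzero at all four relays of $\theta'$, and at least four steps lead from $C_\theta$ to $D$. So the steps begin with $\pi$.

Moreover, $D$ is indecomposable and vanishes at all the vertices $y_{\theta''}$. Therefore its maps $y_{\theta',v}\to v$ are injective. Thus $Y_{\theta'}$ lies in the support of $C_\theta$, which means that $\theta=\theta'$ is marked.
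\end{proof}

\begin{proof}[Proof of Theorem D {\rm b)}] Put $l_j=1+jw(B)$. We show that the following property of the set $\mu_w(M)$ holds if and only if $\chr k$ does not divide $m$:
\begin{equation}\tag{$**$}
\text{for all }0\le j<t,\text{ we have }l_j\in\mu_w(M)\text{ and the steps after }l_j\text{ begin with }\pi.
\end{equation}

Suppose $(**)$ holds. Starting from $N$, apply Lemmas \ref{marked} and \ref{block} $t$ times. We obtain terms $C_{\theta_l}(W_{l-1},\xi_l)$, for $l=1,\dots,t$, with all $\theta_l$ marked. By (I) the marked forms span $V^*$. By Lemma \ref{rank}, $\chr k$ does not divide $m$.

Conversely, suppose that the marked forms span $V^*$. Assume inductively that, for some $j<t$, the filtration passes through $M_{W_0},\dots,M_{W_j}$, and that $M_{W_{l-1}}$ is followed by $C_{\theta_l}(W_{l-1},\xi_l)$ with $\theta_l$ marked, for $1\le l\le j$. Choose a marked $\theta$ such that $\varphi_\theta$ is independent of $\varphi_{\theta_1},\dots,\varphi_{\theta_j}$.

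By Lemma \ref{block}, each of the first $j$ stages comes from a chain of indecomposables from $C_{\theta_l}$ to $B$. So (II) gives a chain of indecomposable submodules of $M$ which has the same weights as our filtration up to $l_j$, and whose steps then begin with $\pi$. Since $\mu_w(M)$ is maximal, Lemma \ref{marked} applies to $M_{W_j}$. Together with Lemma \ref{block}, it completes the induction and proves $(**)$.

Hence $\mu_w(M)$ takes different values over $k$ and $k'$ whenever $\chr k$ divides $m$ and $\chr k'$ does not. Lemma \ref{weights} finishes the proof.
\end{proof}

\end{document}
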